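\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[left=3cm,right=3cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathrm L}
\newcommand{\Le}{\mathcal L_\varepsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent$\circ~$\textsc{Step #1}. \textit{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\title[Gradient estimates for $0$-order $p$-Laplacian evolution problems]{Gradient estimates for $0$-order $p$-Laplacian evolution problems, uniformly in the horizon}
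\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
u_t(x,t)=\ve^{-p}\int_{\R^n}J(z)\,|u(x+\ve z,t)-u(x,t)|^{p-2}\big(u(x+\ve z,t)-u(x,t)\big)\,dz,
\]
with a bounded, even, compactly supported kernel $J\ge0$. The operator has order zero, and solutions can be discontinuous for all times. We prove that, at every scale larger than the horizon $\ve$, bounded solutions nevertheless have the gradient regularity of the local parabolic $p$-Laplace equation. Namely, $u=W+O(\ve^{1+\alpha})$, where $\nabla W$ is bounded and $\alpha$-H\"older continuous, with constants independent of $\ve$. Neither $J$ nor the data need to be continuous. Every exponent below the optimal one for the local equation is attained, and no larger one is. For radial kernels this covers all $1<p<\infty$. For $p\ge2$ it covers all kernels, and also a class of finite difference operators.

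We deduce uniform convergence of gradients in the nonlocal-to-local limit, gradient decay for the Cauchy problem, and a Liouville theorem. Finally, for $p>2$ not an even integer, we show that the flow preserves $p-1$ space derivatives of the datum and in general no more. This answers in the negative a conjecture of Bonforte and Salort, which predicted $p$ derivatives.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the regularity of solutions of
\begin{equation}\label{E}\tag{E}
u_t=\Le u+f,\qquad \Le u(x):=\frac1\ve\int L_p\big(D_zu(x)\big)\,d\nu(z),\qquad D_zu(x):=\frac{u(x+\ve z)-u(x)}{\ve}.
\end{equation}
Here $p>1$, $L_p(s)=|s|^{p-2}s$, and in the main case $d\nu=J(z)\,dz$ with $J$ bounded and supported in the unit ball. The range of interaction $\ve>0$ is called the \emph{horizon}. For $\ve=1$ this is the $0$-order $p$-Laplacian of the monograph \cite{AMRT}. The behaviour of that equation over large distances and times corresponds, by scaling, to $\ve\to0$. In this limit \eqref{E}, with $f=0$, approximates
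\begin{equation}\label{P}\tag{P}
U_t=\dv A(\nabla U),\qquad A(\xi):=\frac12\int L_p(\xi\cdot z)\,z\,d\nu(z).
\end{equation}
When $J$ is radial, $A(\xi)=c|\xi|^{p-2}\xi$ and \eqref{P} is the parabolic $p$-Laplace equation.

The two equations look very different from the point of view of regularity. Bounded solutions of the $p$-Laplace equation have H\"older continuous gradients, by the theorem of DiBenedetto and Friedman \cite{DF}. For \eqref{E}, Bonforte and Salort \cite{BS} found an $\LL^q$--$\LL^\infty$ smoothing effect when $p>2$ and a gain of regularity in time. In space they obtained only \emph{preservation} of the regularity of the datum. Their higher order estimates need a differentiable kernel, and the constants grow at least exponentially in $t/\ve^p$, so nothing is left of them as $\ve\to0$ or $t\to\infty$. They also observed that there is no Sobolev inequality on which to base the methods of De Giorgi, Nash and Moser. Two questions remain:
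\begin{center}
\textit{Does the flow create any regularity in space, and how much?}\\
\textit{How much regularity does it preserve?}
\end{center}
The first question concerns scales above the horizon, and the second concerns scales below it. We answer both.

\medskip\noindent\textbf{The linear case. }Let $p=2$, $\ve=1$, $f=0$ and $\int J=1$. Then $u(t)$ is the sum of $e^{-t}u_0$ and a convolution term. The jumps of $u_0$ never disappear, but they are confined to a small remainder. This suggests the form that a positive result should take for general $p$: a regular function plus a small error.

\medskip\noindent\textbf{The nonlinear case. Above the horizon. }We prove such a decomposition without any representation formula. Every bounded solution is within $C\ve^{1+\alpha}$ of a function satisfying the DiBenedetto--Friedman estimate, with $C$ independent of $\ve$. In particular, the difference quotients $D_zu$, which a priori are of size $1/\ve$, are uniformly bounded in the interior.

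\medskip\noindent\textbf{The nonlinear case. Below the horizon. }It is conjectured in \cite{BS} that the optimal regularity preserved by the flow is $p$ derivatives in space. We show that for $p>2$ the threshold is $p-1$, unless $p$ is an even integer.

\subsection{Precise statement of the main results}
We allow two kinds of measures $\nu$.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item \textit{Integral operators.} Here $p>1$ and $d\nu=J\,dz$, where $J\ge0$ is bounded, even, supported in $B_1$, and not zero almost everywhere.
\item \textit{Finite difference operators.} Here $p\ge2$ and $\nu=\sum_zJ(z)\delta_z$, where $J\ge0$ is an even function on a lattice $h\Z^n$, $0<h<n^{-1/2}$, supported in $B_1$. We assume that for every $\xi\in\R^n\setminus\{0\}$ the vectors $z$ with $J(z)>0$ and $\xi\cdot z\neq0$ generate $h\Z^n$. Solutions are defined on $\ve h\Z^n$.
\end{enumerate}
For instance, (K2) holds when the stencil contains the vectors $he_i$ and $h(e_i\pm e_j)$, $i\ne j$.

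Let $Q_r=B_r\times(-r^2,0]$. We call $\beta\in(0,1]$ \emph{admissible} if there is a constant $K$ such that every weak solution of \eqref{P} in $Q_1$ with $|U|\le1$ satisfies
\begin{equation}\label{adm}
\|U(t)\|_{C^{1,\beta}(B_{1/2})}\le K\qquad\text{for a.e. }t\in(-\tfrac14,0).
\end{equation}
Let $\alpha_*$ be the supremum of the admissible exponents. The known theory of the local equation gives $\alpha_*>0$ in the following cases.
\begin{itemize}[leftmargin=*]
\item \emph{$J$ is a radial kernel of type {\rm(K1)}, and $1<p<\infty$.} See \cite{DF,Ch}, and \cite[Theorem 1.1]{BDGLS} for the form \eqref{adm}.
\item \emph{$J$ is any kernel, and $p>2n/(n+2)$.} The field $A$ satisfies the standard structure conditions \eqref{ell} below, and the gradient estimates of Kuusi and Mingione for general equations apply. See \cite{KM13} for $p\ge2$ and \cite{KM12} for $p<2$.
\end{itemize}
The function $ct+|x_1|^{p/(p-1)}$ solves \eqref{P} for a suitable $c$, so
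\begin{equation}\label{astar}
\alpha_*\le\min\{1,1/(p-1)\}.
\end{equation}

Throughout, $W:=\phi_\ve*u$ is the spatial average of $u$ at the scale of the horizon, with the fixed mollifier $\phi$ of Section \ref{sec.not}.

\begin{thm}[Gradient estimates, uniformly in the horizon]\label{thm.main}
Assume {\rm(K1)} or {\rm(K2)}. Let $0<\alpha<\alpha_*$ and $\varkappa:=2+\alpha(2-p)_+$. Let $0<\ve\le1/8$, and let $u$ be a solution of \eqref{E} in $Q_1$ with $|u|\le1$ and $|f|\le F$. There is a constant $C$, depending only on $n,p,J,\alpha$ and $F$, such that the following holds.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item For every $(x_0,t_0)\in Q_{1/2}$ there is an affine function $\ell$ with $|\nabla\ell|\le C$ such that
\begin{equation}\label{main1}
|u(x,t)-\ell(x)|\le C\big(|x-x_0|+|t-t_0|^{1/\varkappa}+\ve\big)^{1+\alpha}\qquad\text{for }(x,t)\in Q_1,\ t\le t_0.
\end{equation}
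\item For $(x,t),(y,s)\in Q_{1/2}$ and $|z|\le1$,
\begin{gather}
|\nabla W(x,t)|\le C,\qquad |\nabla W(x,t)-\nabla W(y,s)|\le C\big(|x-y|+|t-s|^{1/\varkappa}\big)^\alpha,\label{main2}\\
|u(x,t)-W(x,t)|\le C\ve^{1+\alpha},\qquad |D_zu(x,t)-z\cdot\nabla W(x,t)|\le C\ve^\alpha.\label{main3}
\end{gather}
\end{enumerate}
\end{thm}

On a lattice distinct points are at distance at least $h\ve$. There, part (b) says that the discrete gradient itself is H\"older continuous in space, uniformly in the mesh size.

The next result shows that the range of exponents cannot be enlarged. It also upgrades the nonlocal-to-local limit to a limit of gradients.

\begin{thm}[Convergence of gradients and sharpness]\label{thm.conv}
Assume $\alpha_*>0$. Let $U$ be a weak solution of \eqref{P} in $Q_1$ with $|U|\le1$. Let $u_\ve$ solve $u_t=\Le u$ for $(x,t)\in Q_{3/4}$, with $u_\ve=U$ for $|x|\ge3/4$ and for $t=-9/16$. There are $C,\gamma>0$, depending only on $n,p,J$, such that for small $\ve$ and $|z|\le1$,
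\[
\|u_\ve-U\|_{\LL^\infty(Q_{1/2})}+\|D_zu_\ve-z\cdot\nabla U\|_{\LL^\infty(Q_{1/2})}\le C\ve^\gamma .
\]
Moreover, if \eqref{main2} holds with some $\alpha\in(0,1]$ for all $\ve$ and all solutions with $|u|\le1$, $f=0$, then $\alpha\le\alpha_*$.
\end{thm}

For the original equation, with $\ve=1$, we obtain the following two results.

\begin{thm}[Cauchy problem: regularization for large times]\label{thm.cauchy}
Let $u$ solve $u_t=\mathcal L_1u$ in the whole space for $t>0$, with $|u|\le M$. Put $R=R(t):=(M^{p-2}t)^{1/p}$. For $0<\alpha<\alpha_*$ and $R\ge8$,
\begin{equation}\label{cauchy}
\|\nabla W(t)\|_{\LL^\infty}\le\frac{CM}{R},\qquad [\nabla W(t)]_{C^{0,\alpha}(\R^n)}+\|u(t)-W(t)\|_{\LL^\infty}\le\frac{CM}{R^{1+\alpha}},
\end{equation}
with $C=C(n,p,J,\alpha)$. Let now $p>2$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item Estimate \eqref{cauchy} holds with the endpoint exponent $\alpha=1/(p-1)$ if $n=1$. It also does for radial kernels of type {\rm(K1)} if $n=2$, or if $n\ge3$ and $p$ is close enough to $2$.
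\item For every kernel and dimension, \eqref{cauchy} fails if $1/(p-1)<\alpha\le1$.
\end{enumerate}
\end{thm}

\begin{thm}[Liouville theorem]\label{thm.liou}
Let $0\le\gamma<\alpha_*$, and let $u$ solve $u_t=\mathcal L_1u$ in the whole space for $t\le0$. If
\[
|u(x,t)|\le K\Big(1+|x|+|t|^{\frac1{2-\gamma(p-2)}}\Big)^{1+\gamma}
\]
for some $K$, then $u$ is affine in $x$ and independent of $t$.
\end{thm}

Our last result concerns the scales below the horizon.

\begin{thm}[The exact amount of preserved regularity]\label{thm.micro}
Let $p>2$, and write $p-1=k+\gamma$ with $k\in\mathbb N$ and $\gamma\in(0,1]$. Let $u$ be the bounded solution of $u_t=\mathcal L_1u$ in $\R^n$ with datum $u_0$, and let $J$ be a smooth kernel of type {\rm(K1)}.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item If $u_0$ has finite $C^{k,\gamma}(\R^n)$ norm, then so does $u(t)$ for every $t>0$.
\item If $p$ is not an even integer, there are such a kernel, with $J(0)>0$ and $\int J=1$, and a periodic $u_0\in C^\infty(\R^n)$ with the following property. For no $t>0$ is there a polynomial $P$ such that $u(x,t)=P(x)+o(|x|^{p-1})$ as $x\to0$.
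\end{enumerate}
\end{thm}

Thus the space regularity $C^{1,p-2}$ obtained in \cite[Theorem 1.3]{BS} for $2<p<3$ is optimal. On the other hand, for data that are bounded but not integrable, the space regularity stated in \cite[Theorems 1.3 and 1.4]{BS} has to be lowered to $C^{k,\gamma}$ when $p\ge3$ is not an even integer. We use none of the estimates of \cite{BS}.

\begin{rem}[On the scope of the results]
Our estimates are interior ones. Their constants come from a compactness argument and are not explicit. For nonradial kernels with $p\le2n/(n+2)$, Theorem \ref{thm.main} reduces the problem to the local equation, but we make no claim that $\alpha_*>0$. The nearest neighbour stencil in dimension $n\ge2$ does not satisfy (K2): for $p>2$ its limit is the orthotropic equation, for which \eqref{ell} fails.
\end{rem}

\subsection{Related results, novelties and main ideas of the proofs}
Convergence of solutions of \eqref{E} to solutions of \eqref{P} in Lebesgue norms is proved in \cite{AMRT}. Finite difference schemes of this type are studied in \cite{dTL}, and rates under additional regularity assumptions are given in \cite{WFT}.

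Estimates valid down to a small scale are known for several other equations. H\"older estimates for truncated fractional kernels are proved in \cite{FPT} and, for fully nonlinear parabolic equations in nondivergence form, in \cite{KSS}. The latter paper also points out the lack of a Sobolev embedding as the obstacle in divergence form. For tug-of-war games, which approximate the \emph{normalized} $p$-Laplacian, there are asymptotic Lipschitz estimates \cite{ALPR,Han}. Asymptotic $C^{1,\gamma}$ estimates for uniformly elliptic dynamic programming principles are in \cite{BPR}. For the fractional $p$-Laplacian, which has positive order, parabolic gradient H\"older estimates for $2<p<2/(1-s)$ were obtained in \cite{GJS}. Liouville theorems for one-sided bounded solutions on lattices can be found in \cite{AL}. We know of no earlier interior Lipschitz or gradient estimate for \eqref{E} with $p\ne2$ that is uniform in $\ve$.

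The frame of the proof is the compactness method of Avellaneda and Lin \cite{AvL}, carried out in the intrinsic cylinders of DiBenedetto \cite{DiB}. We work with the equation for $u$ minus an affine function, as Imbert and Silvestre do in \cite{IS}. We separate a degenerate and a nondegenerate regime, as in the $p$-caloric approximation of \cite{BDM}. The endpoint in Theorem \ref{thm.cauchy} follows the strategy used for the local equation in \cite{ATU,LLYZ}.

The difficulty is that this method needs compactness in the uniform norm, while solutions of \eqref{E} are not even continuous. Moreover, the compactness has to be uniform with respect to the slope that was subtracted. We obtain it from a De Giorgi lemma that needs no Sobolev embedding (Proposition \ref{DG}). The measures $y_i$ of the level sets satisfy
\[
y_{i+1}\le C\Lambda^i\big(y_i^{1/n}+\ve\big)y_i .
\]
The term $\ve$ records the missing embedding, and it spoils the iteration for large $i$. However, we can run about $\log(1/\ve)$ steps, and this makes the level set smaller than a prescribed power of $\ve$. At that point the order zero becomes an advantage. A point above the level has almost all its neighbours below it, so the equation, read as an ordinary differential equation at that point, pulls it down in a time $O(\ve)$. The argument is the same for $p<2$ and $p>2$, and for integral and discrete operators.

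\subsection{Organization of the paper}
Section \ref{sec.not} fixes the notation, and Section \ref{sec.prop} contains the energy estimates. The De Giorgi lemma and the compactness theorem are proved in Section \ref{sec.comp}. Theorems \ref{thm.main} and \ref{thm.micro} are proved in Section \ref{sec.reg}, and Theorems \ref{thm.conv}--\ref{thm.liou} in Section \ref{sec.cons}.

\section{Notations}\label{sec.not}
\begin{itemize}[leftmargin=*]
\item We set $m:=\max\{2,p\}$ and $\sigma:=\min\{1,p-1\}$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,p,J$.
\item The intrinsic cylinders are $Q_r^\mu(x_0,t_0):=B_r(x_0)\times(t_0-\mu^{2-p}r^2,t_0]$. We omit $\mu$ when $\mu=1$.
\item In case (K1), pointwise bounds on $u$ hold for a.e.\ $x$.
\item In case (K2), pointwise bounds on $u$ hold at lattice points, and $z$ and $x_0$ in Theorems \ref{thm.main} and \ref{thm.conv} belong to the respective lattices. In integrals, a lattice function is extended as a constant on each cube $x+\ve h[-\frac12,\frac12)^n$. The extension of a solution solves the same equation.
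\item $\psi\in C_c^\infty(B_{1/2})$ is an even probability density with $\psi(0)>0$, and $\psi_\delta:=\delta^{-n}\psi(\cdot/\delta)$.
\item We take $\phi:=\psi$ in case (K1), and $\phi:=\psi*h^{-n}\chi_{[-h/2,h/2]^n}$ in case (K2). In both cases, convolution with $\phi_\ve=\ve^{-n}\phi(\cdot/\ve)$ reproduces affine functions. In case (K2) this is because averaging the extension over cubes gives the multilinear interpolant.
\item A weak solution of \eqref{P} in $Q_1$ is a bounded distributional solution with $\nabla U\in\LL^p(Q_\rho)$ for every $\rho<1$.
\end{itemize}

\section{Properties of solutions}\label{sec.prop}

\begin{defn}
A \emph{solution} of \eqref{E} in $B_r(x_0)\times I$ is a bounded measurable function $u$ on this set such that, for a.e.\ $x\in B_{r-\ve}(x_0)$, the function $u(x,\cdot)$ is absolutely continuous and satisfies \eqref{E} a.e.\ in $I$. A solution in the whole space is a solution in every bounded cylinder.
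\end{defn}

If $u$ is a solution, then
\begin{equation}\label{scal}
\tilde u(x,t):=\frac{u(x_0+rx,\,t_0+\mu^{2-p}r^2t)}{\mu r}
\end{equation}
is a solution with horizon $\ve/r$ and right-hand side $r\mu^{1-p}f$. Equation \eqref{P} is invariant under the same scaling. By scaling and covering, an interior estimate for $Q_{1/2}\subset Q_1$ extends to any pair $Q_{\rho'}\subset Q_\rho$ with $\rho'<\rho$, and to any bound on the solution.

If $\alpha_*>0$, weak solutions of \eqref{P} are uniformly continuous in each $Q_\rho$, $\rho<1$. Indeed, $U-\psi_\delta*U=O(\delta)$, and $\partial_t(\psi_\delta*U)$ is bounded. Hence \eqref{adm} holds for every $t\in(-\frac14,0]$.

We shall often sum by parts. If $b(x+\ve z,-z)=-b(x,z)$ and $\varphi$ is bounded with compact support, the change of variables $(x,z)\mapsto(x+\ve z,-z)$ gives
\begin{equation}\label{parts}
\frac1\ve\iint\varphi(x)\,b(x,z)\,d\nu\,dx=-\frac12\iint b(x,z)\,D_z\varphi(x)\,d\nu\,dx .
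\end{equation}

\subsection{Translations}
The first lemma is in the spirit of \cite{BBM}. It uses only those $z$ that are transversal to a given hyperplane.

\begin{lema}\label{transl}
There is $c_1>0$ such that, for every unit vector $e$, the set $Z_e:=\{z\in B_1:|e\cdot z|\ge c_1\}$ satisfies $\int_{Z_e}(\zeta\cdot z)^2d\nu\ge c|\zeta|^2$ for all $\zeta\in\R^n$. Moreover, for every bounded $w$ (a lattice function in case {\rm(K2)}), every $y\in\R^n$ and concentric balls,
\[
\|w(\cdot+y)-w\|_{\LL^1(B_\rho)}\le C(|y|+\ve)\int_{Z_e}\|D_zw\|_{\LL^1(B_{\rho+|y|+C\ve})}\,d\nu(z).
\]
\end{lema}

\begin{proof}
By splitting $y$ into equal steps, it is enough to treat $|y|\le c_2\ve$ for a small $c_2>0$.

In case (K1), fix $c$ such that $S=\{J\ge c\}$ has positive measure, and choose linearly independent density points $z_1,\dots,z_n$ of $S$. For small $c_1$ we have $\max_i|e\cdot z_i|\ge2c_1$ for all $e$. Hence $Z_e$ contains one of the sets $S_i=S\cap B_{c_1}(z_i)$, which have positive measure. This gives the first claim. If $c_2$ is small, then $|S_i\cap(S_i-y/\ve)|\ge|S_i|/2$. The second claim follows by averaging, over $z$ in this intersection, the identity
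\[
w(x+y)-w(x)=\ve D_{z+y/\ve}w(x)-\ve D_zw(x+y).
\]

In case (K2), compactness of the sphere gives $c_1$ such that $Z_e\cap\{J>0\}$ generates the lattice for all $e$. There are finitely many such sets. So the first claim holds, and each $\pm he_i$ is a sum of at most $C$ elements of $Z_e\cap\{J>0\}$. Finally, $|w(x\pm se_i)-w(x)|\le|w(x\pm\ve he_i)-w(x)|$ for $0\le s\le\ve h$, and we move one coordinate at a time.
\end{proof}

For $\xi\neq0$ the field $A$ is $C^1$, with $DA(\xi)=\frac{p-1}2\int|\xi\cdot z|^{p-2}z\otimes z\,d\nu$. When $p<2$ this uses that $J$ is bounded and $p-2>-1$. By Lemma \ref{transl},
\begin{equation}\label{ell}
c|\xi|^{p-2}|\zeta|^2\le DA(\xi)\zeta\cdot\zeta\le C|\xi|^{p-2}|\zeta|^2 .
\end{equation}
In particular $|A(\xi+\zeta)-A(\xi)|\le C(|\xi|+d)^{p-2}d$ whenever $|\zeta|\le d$.

\subsection{Normalized solutions and energy estimates}
Let $q\in\R^n$ and $E>0$ satisfy $\max\{|q|,E\}=1$. Since $\nu$ is even, $\int L_p(q\cdot z)\,d\nu=0$. Therefore $u=\text{const}+q\cdot x+Ev$ solves \eqref{E} with right-hand side $Ef$ exactly when
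\begin{equation}\label{tilt}
v_t=\frac1\ve\int a(z,D_zv)\,d\nu+f,\qquad a(z,s):=\frac{L_p(q\cdot z+Es)-L_p(q\cdot z)}{E}.
\end{equation}
We call $v$ a \emph{normalized solution} if it solves \eqref{tilt} in $Q_1$ with $|v|\le1$ and $|f|\le1$. In that case $-v$ is also a normalized solution, with $-q$ in place of $q$. \emph{No constant below depends on $q$ or $E$.}

The function $a(z,\cdot)$ is increasing and vanishes at $0$, and $a(-z,-s)=-a(z,s)$. Also, $|a(z,s)|$ is comparable to $(|q\cdot z|+E|s|)^{p-2}|s|$. With $\omega(z):=(|q\cdot z|+E)^{p-2}$, this gives
\begin{equation}\label{growth}
c\,\omega(z)|s|^\sigma\le|a(z,s)|\le C\omega(z)|s|^{m-1}\qquad\text{for }|s|\ge1 .
\end{equation}
Either $E=1$ or $|q|=1$. Hence there are $r_*=r_*(p)>1$ and a unit vector $e$ such that
\begin{equation}\label{weight}
\int\omega^{r_*}d\nu\le C,\qquad \omega\ge c\ \text{ on }Z:=Z_e,\qquad\nu(Z)\ge c .
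\end{equation}
Indeed, take $e=q$ if $|q|=1$, and $r_*(2-p)<1$ if $p<2$. We write $G(z,s):=s\,a(z,s)\ge0$.

\begin{lema}[Energy estimate]\label{cacc}
Let $v$ be a normalized solution, $|k|\le2$ and $w=(v-k)_+$. Consider cylinders with vertex $(x_0,t_0)$ such that $Q_\rho\subset B_{1-2\ve}\times(-1,0]$ and $0<\rho'\le\rho-4\ve$. Then
\[
\sup_{t_0-\rho'^2<t\le t_0}\int_{B_{\rho'}}w^2\,dx+\iint_{Q_{\rho'}}\!\int G(z,D_zw)\,d\nu+\int_Z\|D_zw\|_{\LL^1(Q_{\rho'})}\,d\nu\le\frac{C\,|Q_\rho\cap\{v>k\}|}{(\rho-\rho')^m}.
\]
\end{lema}

\begin{proof}
Let $K=2/(\rho-\rho')$. Take a Lipschitz cutoff $0\le\eta\le1$ equal to $1$ on $B_{\rho'+\ve}\times[t_0-\rho'^2,t_0]$, vanishing outside $B_{\rho-\ve}$ and at $t=t_0-\rho^2$, with $|\nabla\eta|\le K$ and $|\eta_t|\le K^2$. Put $y=x+\ve z$. We claim that
\begin{equation}\label{ptw}
a(z,D_zv)\,D_z(w\eta^m)\ge\tfrac12\min\{\eta(x),\eta(y)\}^m\,G(z,D_zw)-CK^m\omega(z)\chi_{\{w(x)>0,\ w(y)>0\}} .
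\end{equation}
Both sides are invariant under $(x,z)\mapsto(y,-z)$, so we may assume $D_zv\ge0$. Then $0\le s:=D_zw\le D_zv$.

If $w(x)=0$ or $\eta(y)\ge\eta(x)$, then $D_z(w\eta^m)\ge\eta(y)^ms$, and \eqref{ptw} follows from the monotonicity of $a$. Otherwise $w(x),w(y)>0$, $s=D_zv$ and $\bar\eta:=\eta(x)>\eta(y)$. Since $w\le3$,
\[
D_z(w\eta^m)=\bar\eta^ms+w(y)D_z(\eta^m)\ge\bar\eta^ms-3mK\bar\eta^{m-1}.
\]
If $\bar\eta s\ge6mK$, the right-hand side is at least $\bar\eta^ms/2$. If $\bar\eta s<6mK$, then \eqref{growth} gives $K\bar\eta^{m-1}a(z,s)\le K\bar\eta^{m-1}a(z,6mK/\bar\eta)\le CK^m\omega(z)$. This proves \eqref{ptw}.

Now multiply \eqref{tilt} by $w\eta^m$, integrate, and use \eqref{parts}, \eqref{ptw} and $\int\omega\,d\nu\le C$. Only points $x\in B_\rho$ contribute. The terms with $\eta_t$ and $f$ are at most $CK^2|Q_\rho\cap\{v>k\}|$. This bounds the first two terms of the statement. For the third, note that $|s|\le1+CG(z,s)$ for $z\in Z$, and that $D_zw(x)=0$ unless $w(x)>0$ or $w(x+\ve z)>0$.
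\end{proof}

\section{From measure to pointwise bounds, and compactness}\label{sec.comp}

\begin{prop}[De Giorgi lemma for operators of order zero]\label{DG}
For $\delta,\rho\in(0,1/8]$ there is $\tau_0=\tau_0(n,p,J,\delta,\rho)>0$ with the following property. Let $v$ be a normalized solution with $\ve\le\tau_0$, let $(x_0,t_0)\in\overline{Q_{3/4}}$ and $|k|\le3/2$. Then
\[
|Q_\rho(x_0,t_0)\cap\{v>k\}|\le\tau_0\qquad\text{implies}\qquad v\le k+\delta\ \text{ in }Q_{\rho/4}(x_0,t_0).
\]
\end{prop}

\begin{proof}
All balls and cylinders are centred at $(x_0,t_0)$, and constants may depend on $\delta$ and $\rho$. Set
\[
\rho_j=\tfrac\rho2(1+2^{-j}),\qquad k_j=k+\tfrac\delta2(1-2^{-j}),\qquad w_j=(v-k_j)_+,\qquad Y_j=|Q_{\rho_j}\cap\{v>k_j\}| .
\]

\step{1}{A recursive inequality.} Let $b=2^{m+2}$, and assume $\ve\le c2^{-j}$ with $c$ small. Lemma \ref{cacc} and Chebyshev's inequality give
\begin{equation}\label{dg1}
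\sup_{t_0-\rho_{j+1}^2<t\le t_0}|B_{\rho_{j+1}}\cap\{v(t)>k_{j+1}\}|+\int_Z\|D_zw_j\|_{\LL^1(Q_{\rho_{j+1}})}\,d\nu\le C_1b^jY_j .
\end{equation}
We may assume $Y_j>0$. Define $R$ by $|B_R|=2C_1b^jY_j$.

Suppose first that $2R\le\rho_{j+1}-\rho_{j+2}$, and let $(x,t)\in Q_{\rho_{j+2}}$. By \eqref{dg1}, $w_{j+1}(x+y,t)=0$ for at least half of the $y$ with $|y|<R$. Hence
\[
w_{j+1}(x,t)\le\frac2{|B_R|}\int_{|y|<R}|w_{j+1}(x+y,t)-w_{j+1}(x,t)|\,dy .
\]
Integrate over $Q_{\rho_{j+2}}$, and use Lemma \ref{transl}, $|D_zw_{j+1}|\le|D_zw_j|$ and \eqref{dg1}. We find
\[
\delta2^{-j-3}Y_{j+2}\le\iint_{Q_{\rho_{j+2}}}w_{j+1}\le C(R+\ve)b^jY_j .
\]
If instead $2R>\rho_{j+1}-\rho_{j+2}$, then trivially $Y_{j+2}\le Y_j\le C2^jRY_j$. Since $R\le Cb^jY_j^{1/n}$, in both cases the numbers $y_i:=Y_{2i}$ satisfy
\begin{equation}\label{dg2}
y_{i+1}\le C_2\Lambda^i\big(y_i^{1/n}+\ve\big)y_i,\qquad\Lambda:=b^6 .
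\end{equation}

\step{2}{Finitely many iterations.} Fix $N\ge n$ such that
\begin{equation}\label{N}
\Big(\frac{N-1}2-n\Big)\Big(1-\frac1{r_*}\Big)\ge m .
\end{equation}
Let $I$ be the largest integer with $\Lambda^I\le\ve^{-1/2}$. For small $\tau_0$, Step 1 applies to all $j\le2I$. Choose $\tau_0\le1$ so small that $C_2(\tau_0^{1/n}+\tau_0^{1/2})\le\Lambda^{-N}$.

We claim that $y_i\le\tau_0\Lambda^{-Ni}$ for $i\le I$. This holds for $i=0$. If it holds for some $i<I$, then $\Lambda^iy_i^{1/n}\le\tau_0^{1/n}$ and $\Lambda^i\ve\le\tau_0^{1/2}$, so \eqref{dg2} gives it for $i+1$. Using \eqref{dg1} with $j=2I$, we conclude that
\begin{equation}\label{dg3}
|B_{\rho/2}\cap\{v(t)>k+\delta/2\}|\le C\Lambda^{-(N-1)I}\le C\ve^{(N-1)/2}\qquad\text{for }t_0-\rho^2/4<t\le t_0 .
\end{equation}

\step{3}{The equation at a single point.} Let $x\in B_{\rho/4}$ and $t_0-\rho^2/4<t\le t_0$. Put
\[
S=\{z\in B_1:v(x+\ve z,t)>k+\delta/2\}.
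\]
By \eqref{dg3}, $\nu(S)\le C\ve^{(N-1)/2-n}$. In case (K1) this holds because $J$ is bounded. In case (K2) it holds because each atom in $S$ accounts for a cube of volume $(\ve h)^n$. H\"older's inequality, \eqref{weight} and \eqref{N} give $\int_S\omega\,d\nu\le C\ve^m$. Also $\nu(Z\setminus S)\ge c$ for small $\ve$.

Suppose that $v(x,t)\ge k+\delta$. Then $D_zv\le2/\ve$ on $S$, and $D_zv\le-\delta/(2\ve)\le-1$ outside $S$. By \eqref{growth},
\[
\ve\,v_t(x,t)\le C\ve^{1-m}\int_S\omega\,d\nu-c\,\nu(Z\setminus S)+\ve\le-c_3
\]
for some $c_3>0$, if $\tau_0$ is small.

So $v(x,\cdot)$ decreases at rate at least $c_3/\ve$ whenever it is above $k+\delta$. If $v(x,t_1)>k+\delta$ for some $t_1>t_0-\rho^2/16$, then going backwards in time we get $v(x,t_1-\rho^2/8)\ge v(x,t_1)+c_3\rho^2/(8\ve)$. For small $\tau_0$ this contradicts $|v|\le1$.
\end{proof}

\begin{thm}[Compactness]\label{comp}
Assume $\alpha_*>0$. Let $v_j$ be normalized solutions with $\ve_j\to0$, $\|f_j\|_{\LL^\infty}\to0$ and $(q_j,E_j)\to(q,E)$. Then a subsequence converges uniformly in $Q_{3/4}$ to a continuous function $v$ defined in $Q_1$, with $|v|\le1$. Moreover:
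\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item if $E>0$, then $U=q\cdot x+Ev$ is a weak solution of \eqref{P} in $Q_1$;
\item if $E=0$, then $|q|=1$ and $v_t=\dv(DA(q)\nabla v)$ in $Q_1$.
\end{enumerate}
\end{thm}

\begin{proof}
We pass to subsequences freely. Let $\rho<1$ be arbitrary, and write $d\lambda=d\nu\,dx\,dt$ on $Q_\rho\times B_1$. Let $a_j,\omega_j,G_j,Z_j$ correspond to $(q_j,E_j)$, and put $s_j=D_zv_j$.

\step{1}{Convergence in $\LL^1$.} Lemma \ref{cacc} with $k=-1$ gives
\begin{equation}\label{c1}
\int G_j(z,s_j)\,d\lambda+\int_{Z_j}\|s_j\|_{\LL^1(Q_\rho)}\,d\nu\le C_\rho .
\end{equation}
Splitting according to whether $|s_j|\le H$ or not, and using \eqref{growth}, we get for every $H\ge1$ and every measurable set $S$
\begin{equation}\label{c2}
\int_S|a_j(z,s_j)|\,d\lambda\le CH^{m-1}\int_S\omega_j\,d\lambda+C_\rho/H .
\end{equation}
By Lemma \ref{transl} and \eqref{c1}, $\|v_j-\psi_\delta*v_j\|_{\LL^1(Q_\rho)}\le C_\rho(\delta+\ve_j)$ for small $\delta$. For fixed $\delta$, the equation, \eqref{parts} and \eqref{c2} show that $\psi_\delta*v_j$ is bounded in $W^{1,1}(Q_\rho)$, in space and time. Hence $v_j\to v$ in $\LL^1(Q_\rho)$ for all $\rho<1$. For $\varphi\in C_c^\infty$ we have
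\begin{equation}\label{c3}
\iint v_j\varphi_t\,dx\,dt=\frac12\int a_j(z,s_j)D_z\varphi\,d\lambda+o(1).
\end{equation}

\step{2}{The limit when $E=0$.} If $p=2$, then $a_j(z,s)=s$ and we only need the summation by parts at the end of this step. Let $p\ne2$. We have
\[
\lim_{\tau\to0}\ \limsup_{j\to\infty}\int_{\{|q\cdot z|<\tau\}}\omega_j\,d\nu=0 .
\]
In case (K1) this follows from \eqref{weight}. In case (K2) it follows from $\omega_j\le(2\tau)^{p-2}$ on this set for large $j$. By \eqref{c2}, the set $\{|q\cdot z|<\tau\}$ contributes arbitrarily little to \eqref{c3} when $\tau$ is small.

On $\{|q\cdot z|\ge\tau\}$ we have $\omega_j\ge c_\tau>0$ for large $j$, so $s_j$ is bounded in $\LL^{1+\sigma}$ there, by \eqref{growth} and \eqref{c1}. Therefore, on the part where $|s_j|>H$, the integrals of $|a_j(z,s_j)|$ and of $|s_j|$ are at most $C_{\rho,\tau}H^{-\sigma}$. For $|s|\le H$ and $|q\cdot z|\ge\tau$, the functions $a_j(z,s)$ converge uniformly to $(p-1)|q\cdot z|^{p-2}s$. Thus, on $\{|q\cdot z|\ge\tau\}$, we may replace $a_j(z,s_j)$ in \eqref{c3} by $(p-1)|q\cdot z|^{p-2}s_j$, with an error $o(1)$.

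Finally $\int s_jD_z\varphi\,dx=\int v_jD_{-z}D_z\varphi\,dx$, and $D_{-z}D_z\varphi\to-z\cdot D^2\varphi\,z$ uniformly. Letting $j\to\infty$ and then $\tau\to0$, we obtain (ii) in the sense of distributions. By \eqref{ell} this equation is uniformly parabolic with constant coefficients, so $v$ is smooth.

\step{3}{The limit when $E>0$.} We use Minty's argument. The functions $U_j=q_j\cdot x+E_jv_j$ solve \eqref{E} with right-hand side $E_jf_j\to0$. Since $E>0$, we have $G_j(z,s)\ge c_E|s|^p$ for $|s|\ge1$. So $S_j:=D_zU_j$ is bounded in $\LL^p(d\lambda)$.

Summation by parts identifies its weak limit $S$ with the distribution $z\cdot\nabla U$. The matrix $\int z\otimes z\,d\nu$ is invertible, so $\nabla U\in\LL^p(Q_\rho)$. Let $B$ be the weak limit of $L_p(S_j)$ in $\LL^{p/(p-1)}(d\lambda)$. Then
\begin{equation}\label{c4}
U_t=\dv\Big(\frac12\int Bz\,d\nu\Big).
\end{equation}
Let $0\le\eta\in C_c^\infty$. Testing the equation for $U_j$ with $U_j\eta$ gives
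\[
\int\eta L_p(S_j)S_j\,d\lambda=\iint U_j^2\eta_t-\int L_p(S_j)\,U_j(x+\ve_jz,t)\,D_z\eta\,d\lambda+o(1).
\]
The right-hand side tends to $\iint U^2\eta_t-\int BU\,z\cdot\nabla\eta\,d\lambda$. This equals $\int\eta BS\,d\lambda$, as we see by testing \eqref{c4} with $U\eta$. That test is justified by mollification, because $U$ is bounded and $\nabla U$ and the flux lie in dual Lebesgue spaces. Therefore
\[
\int\eta\,\big(L_p(S_j)-L_p(S)\big)(S_j-S)\,d\lambda\to0 .
\]
Hence $S_j\to S$ in measure and $B=L_p(z\cdot\nabla U)$. This proves (i). Since $\alpha_*>0$, the function $v$ is uniformly continuous in each $Q_\rho$.

\step{4}{Uniform convergence.} Fix $\delta\le1/8$. Choose $\rho\le1/8$ such that $v$ oscillates by at most $\delta$ on each $Q_\rho(x_0,t_0)$ with $(x_0,t_0)\in\overline{Q_{3/4}}$. Cover $Q_{3/4}$ by finitely many of the cylinders $Q_{\rho/4}(x_0,t_0)$. For each of them take $k=v(x_0,t_0)+2\delta$. By Step 1, $|Q_\rho(x_0,t_0)\cap\{v_j>k\}|\to0$. Proposition \ref{DG} gives $v_j\le v+4\delta$ in $Q_{3/4}$ for large $j$. The same argument applies to $-v_j$.
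\end{proof}

\section{Higher regularity of solutions}\label{sec.reg}

\subsection{Improvement of flatness}
In this subsection and the next we fix $\alpha$ and an admissible $\beta$ with
\begin{equation}\label{ab}
0<\alpha<\beta\le1,\qquad\alpha(p-1)\le1 .
\end{equation}
By \eqref{astar}, this is possible for every $\alpha\in(0,\alpha_*)$. Constants may now depend on $\alpha$ and $\beta$. We first restate \eqref{adm} in intrinsic cylinders.

\begin{lema}\label{local}
For $\bar E\in(0,1]$ there is $\theta\in(0,1/4]$ with the following property. Let $U$ be a weak solution of \eqref{P} in $Q_1$ with $|U|\le2$, let $E\in[\bar E,1]$, and put $E'=\theta^\alpha E$. Then there is an affine function $P$ with $\|P\|_{\LL^\infty(B_1)}\le C$ such that, with $\mu=\max\{|\nabla P|,E'\}$ and $T=2\mu^{2-p}\theta^2$,
\[
T<1/4\qquad\text{and}\qquad|U-P|\le\theta E'/2\quad\text{in }B_\theta\times[-T,0].
\]
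\end{lema}

\begin{proof}
Put $\bar U(t)=\int\psi_\theta U(t)\,dx$, $\xi(t)=\int\psi_\theta\nabla U(t)\,dx$ and $P(x)=\bar U(0)+\xi(0)\cdot x$. By \eqref{adm}, for $x\in B_\theta$ and $-1/4<t\le0$,
\begin{equation}\label{l1}
|\nabla U(x,t)-\xi(t)|\le d:=C\theta^\beta,\qquad|U(x,t)-\bar U(t)-\xi(t)\cdot x|\le2\theta d .
\end{equation}
We have $\theta^\alpha\bar E\le\mu\le C$ and $\alpha(p-2)<2$, so $T<1/4$ for small $\theta$. Also $d/E'\le C\theta^{\beta-\alpha}/\bar E$ is as small as we wish.

Test $U_t=\dv\big(A(\nabla U)-A(\xi(t))\big)$ with $\psi_\theta$ and with its derivatives. By \eqref{l1} and \eqref{ell},
\[
\theta|\bar U'(t)|+\theta^2|\xi'(t)|\le C(|\xi(t)|+d)^{p-2}d .
\]
As long as $|\xi(t)-\xi(0)|\le E'$, the right-hand side is at most $C\mu^{p-2}E'(d/E')^\sigma$. To see this, distinguish three cases.
\begin{itemize}[leftmargin=*]
\item If $p\ge2$, use $|\xi(t)|+d\le3\mu$.
\item If $p<2$ and $\mu>2E'$, use $|\xi(t)|\ge\mu/2$.
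\item If $p<2$ and $\mu\le2E'$, the right-hand side is at most $Cd^{p-1}$, and $E'$ is comparable to $\mu$.
\end{itemize}
For small $\theta$, a continuity argument now gives
\[
\theta^{-1}|\bar U(t)-\bar U(0)|+|\xi(t)-\xi(0)|\le CE'(d/E')^\sigma\le E'/4\qquad\text{for }-T\le t\le0 .
\]
Together with \eqref{l1}, this proves the lemma.
\end{proof}

\begin{prop}[Improvement of flatness]\label{flat}
There are $\theta_0,\ve_0\in(0,1/2)$ and $C_0\ge1$ with the following property. Let $u$ solve \eqref{E} in $Q_1$ with $\ve\le\ve_0$. Suppose that an affine function $\ell$ and a number $E>0$ satisfy
\[
\max\{|\nabla\ell|,E\}=1,\qquad|u-\ell|\le E,\qquad|f|\le\ve_0E\qquad\text{in }Q_1 .
\]
Then there are $\theta\in[\theta_0,1/2]$ and an affine function $\ell'$ with $\|\ell'-\ell\|_{\LL^\infty(B_1)}\le C_0E$ such that, for $\mu'=\max\{|\nabla\ell'|,\theta^\alpha E\}$,
\[
Q^{\mu'}_\theta\subset Q_{1/2}\qquad\text{and}\qquad|u-\ell'|\le\theta^{1+\alpha}E\quad\text{in }Q_\theta^{\mu'} .
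\]
\end{prop}

\begin{proof}
We may assume $\ell(0)=0$. Then $v=(u-\ell)/E$ is a normalized solution with $q=\nabla\ell$ and right-hand side $f/E$. We use two values of $\theta$.

\step{1}{The nondegenerate regime.} Let $v$ solve the linear equation in Theorem \ref{comp}(ii), with $|q|=1$ and $|v|\le1$. Its affine Taylor polynomial $P$ in $x$ at $(0,0)$ satisfies $\|P\|_{\LL^\infty(B_1)}\le C_1$, and $|v-P|\le C_1\theta^2$ in $B_\theta\times(-2\theta^2,0]$ for $\theta\le1/4$. Here $C_1$ does not depend on $q$. Fix $\theta_1\le1/4$ with $C_1\theta_1^2\le\theta_1^{1+\alpha}/2$.

We claim that there is $\bar E\in(0,1)$ such that the conclusion holds, with $\theta=\theta_1$ and $C_0=C_1$, whenever $E$, $\ve$ and $\|f\|_{\LL^\infty}/E$ are at most $\bar E$. If not, there are counterexamples $u_j,\ell_j$ along which these three numbers tend to zero. By Theorem \ref{comp}(ii), a subsequence of the $v_j$ converges uniformly to such a $v$. Take $\ell_j'=\ell_j+E_jP$. Then $\mu_j'\to1$, so for large $j$ we have $Q_{\theta_1}^{\mu_j'}\subset B_{\theta_1}\times(-2\theta_1^2,0]$. In this cylinder $|u_j-\ell_j'|=E_j|v_j-P|\le\theta_1^{1+\alpha}E_j$ for large $j$, a contradiction.

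\step{2}{The degenerate regime.} Let $\theta_2$ and $C$ be given by Lemma \ref{local} for this $\bar E$. We claim that the conclusion holds for $E\ge\bar E$, with $\theta=\theta_2$ and $C_0=(C+1)/\bar E$, provided that $\ve$ and $\|f\|_{\LL^\infty}$ are small.

If not, Theorem \ref{comp}(i) gives counterexamples with $E_j\to E\ge\bar E$ that converge uniformly to a solution $U$ of \eqref{P} with $|U|\le2$. Take $\ell'_j=P$ from Lemma \ref{local}. Then $\mu'_j\to\mu$, so $Q_{\theta_2}^{\mu_j'}\subset B_{\theta_2}\times[-T,0]$ for large $j$. In this cylinder $|u_j-P|\le\theta_2^{1+\alpha}E/2+o(1)$, again a contradiction.
\end{proof}

\subsection{Regularity above the horizon}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $C_*=1+C_0/(1-2^{-\alpha})$.

\step{1}{Iteration.} Replace $u$ by $u(x_0+\rho x,t_0+\rho^pt)$, where $\rho\le1/2$ depends on $F$ and is so small that the new right-hand side satisfies $|f|\le\ve_0/C_*$. We still call the new horizon $\ve$. It is enough to prove \eqref{main1} for the new function at $(0,0)$, with $|\ell(0)|+|\nabla\ell|\le C$, since outside the rescaled cylinder the estimate is then trivial.

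We construct radii $r_k$ and affine functions $\ell_k$ such that
\begin{equation}\label{it}
|u-\ell_k|\le r_k^{1+\alpha}\quad\text{in }Q_{r_k}^{\mu_k}\subset Q_1,\qquad\mu_k:=\max\{|\nabla\ell_k|,r_k^\alpha\}\le C_* .
\end{equation}
Start from $r_0=1$ and $\ell_0=0$. Suppose that \eqref{it} holds and that $\ve/r_k\le\ve_0$. Rescale by \eqref{scal} with $r=r_k$ and $\mu=\mu_k$, and let $E=r_k^\alpha/\mu_k$. The hypotheses of Proposition \ref{flat} hold provided that
\[
r_k^{1-\alpha}\mu_k^{2-p}|f|\le\ve_0 .
\]
This condition is satisfied. If $p\ge2$, then $r_k^{1-\alpha}\mu_k^{2-p}\le r_k^{1-\alpha(p-1)}\le1$. If $p<2$, then $r_k^{1-\alpha}\mu_k^{2-p}\le C_*$.

Scaling back, we obtain $r_{k+1}\in[\theta_0r_k,r_k/2]$ and $\ell_{k+1}$ with
\begin{equation}\label{it2}
\|\ell_{k+1}-\ell_k\|_{\LL^\infty(B_{r_k})}\le C_0r_k^{1+\alpha},\qquad\text{and hence}\qquad|\nabla\ell_{k+1}-\nabla\ell_k|\le C_0r_k^\alpha .
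\end{equation}
Summing the last inequality gives $\mu_{k+1}\le C_*$, so \eqref{it} holds for $k+1$. The construction stops at the first index $\bar k$ with $r_{\bar k}<\ve/\ve_0$.

\step{2}{Proof of {\rm(a)}.} Let $\ell=\ell_{\bar k}$. By \eqref{it} and \eqref{it2}, we have $|\ell(0)|+|\nabla\ell|\le C$, and $|u-\ell|\le Cr_k^{1+\alpha}$ in $Q_{r_k}^{\mu_k}$ for all $k\le\bar k$. Since $r_k^\alpha\le\mu_k\le C_*$, this cylinder contains $B_{r_k}\times(-cr_k^\varkappa,0]$.

Given $(x,t)\in Q_1$, put $r=|x|+|t|^{1/\varkappa}+\ve$. Let $k\le\bar k$ be the largest index with $(x,t)\in Q_{r_k}^{\mu_k}$. If $k<\bar k$, then $(x,t)\notin Q_{r_{k+1}}^{\mu_{k+1}}$, so $\theta_0r_k\le r_{k+1}\le Cr$. If $k=\bar k$, then $r_k\le\ve/\ve_0\le Cr$. This proves \eqref{main1}.

\step{3}{Proof of {\rm(b)}.} Return to the original variables. Let $(x,t)\in Q_{1/2}$, and let $\ell$ be given by (a) at a point $(x_0,t)$ with $|x_0-x|\le\ve$. Then $|u(t)-\ell|\le C\ve^{1+\alpha}$ in $B_{3\ve}(x)$. Since $\phi_\ve$ reproduces affine functions, at $(x,t)$ we have
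\begin{equation}\label{w1}
|W-\ell|+\ve|\nabla W-\nabla\ell|+\ve^2|D^2W|\le C\ve^{1+\alpha}.
\end{equation}
This gives \eqref{main3} and $|\nabla W|\le C$.

In $B_{2\ve}(x)$ we have $D_zu=z\cdot\nabla\ell+O(\ve^\alpha)$. Since $\Le\ell=0$ and $L_p$ is locally $\sigma$-H\"older, the equation gives $|u_t|\le C\ve^{\alpha\sigma-1}$ there. As $\varkappa=2+\alpha(1-\sigma)$, it follows that
\begin{equation}\label{w2}
|\partial_t\nabla W|\le C\ve^{\alpha\sigma-2}=C\ve^{\alpha-\varkappa}.
\end{equation}

Now let $(x,t),(y,s)\in Q_{1/2}$ with $s\le t$, and put $r=|x-y|+|t-s|^{1/\varkappa}$. If $r\le\ve$, the H\"older estimate in \eqref{main2} follows from \eqref{w1} and \eqref{w2}. If $r\ge1/4$, it follows from $|\nabla W|\le C$. If $\ve<r<1/4$, apply \eqref{main1} at time $s$ to the two affine functions attached to these points. They differ by at most $Cr^{1+\alpha}$ in a ball of radius $r$, so their slopes differ by at most $Cr^\alpha$. We conclude by \eqref{w1}.
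\end{proof}

\begin{rem}\label{stat}
Suppose that $u$ and $f$ do not depend on time. Then the contradiction arguments of Proposition \ref{flat} can be run within time-independent solutions, and the limits do not depend on time either. So for such $u$, Theorem \ref{thm.main} holds under \eqref{ab} as soon as \eqref{adm} is true for \emph{time-independent} solutions of \eqref{P}. In particular, the value $\alpha=1/(p-1)$ is allowed if this is the case for some $\beta>1/(p-1)$.
\end{rem}

\subsection{Regularity below the horizon}

\begin{proof}[Proof of Theorem \ref{thm.micro}]
(a) For each $x$, the function $u(x,\cdot)$ solves the ordinary differential equation $s'=\Phi(x,t,s)$, where
\[
\Phi(x,t,s):=\int J(x-y)L_p(u(y,t)-s)\,dy .
\]
The interval $|s|\le\|u\|_{\LL^\infty}$ is invariant. On it, $\Phi$ is continuous in $t$ and bounded in $C^{k,\gamma}$ as a function of $(x,s)$, because $J$ is smooth and $L_p\in C^{k,\gamma}_{\rm loc}$. Since $k\ge1$, the solution at time $t$ is a $C^{k,\gamma}$ function of the parameter $x$ and of the initial value. Composing with $u_0$ proves (a).

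(b) Take $J=\psi*h^{-n}\chi_{[-h/2,h/2]^n}$ with $0<h<n^{-1/2}$, so that $\sum_{j\in\Z^n}J(x+hj)=h^{-n}$. Let $u_0(x)=g(x_1)$, where $g$ is smooth, odd and $h$-periodic, $g(s)=s$ near $0$, and $g$ vanishes on some interval. By uniqueness (see \eqref{contr} below), $u(x,t)=v(x_1,t)$ with $v$ odd and $h$-periodic in $x_1$. Therefore
\[
v_t=\Phi(t,v),\qquad\Phi(t,s)=\frac1h\int_0^hL_p(v(y,t)-s)\,dy .
\]
By oddness $\Phi(t,0)=0$, so the zero set of $v(\cdot,t)$ does not depend on $t$. Let $\lambda h>0$ be its measure in one period.

For $b\ne0$, let $T_b(s)$ be the Taylor polynomial of degree $k$ of $s\mapsto L_p(b-s)$ at $s=0$. The remainder is at most $C|s|^{p-1}$, uniformly in $b$. If $p$ is not an integer, the remainder is $o(|s|^{p-1})$ for each $b$. If $p$ is odd, it equals $\sign(b)s^{p-1}$ for small $s$, and $\sign v(\cdot,t)$ has mean zero. Put $b=v(y,t)$ and integrate over $\{v\ne0\}$. In both cases dominated convergence gives
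\[
\Phi(t,s)=\Pi(t,s)-\lambda L_p(s)+\mathcal R(t,s).
\]
Here $\Pi(t,\cdot)$ is a polynomial with coefficients continuous in $t$, and $\Pi(t,0)=0$. The remainder satisfies $|\mathcal R|\le C|s|^{p-1}$, and $\mathcal R=o(|s|^{p-1})$ as $s\to0$ for each $t$.

Fix $t>0$. Let $\Psi_\tau$, $0\le\tau\le t$, be the flow of $s'=\Pi(\tau,s)$, which is smooth near $s=0$. Put $H(\tau)=\int_0^\tau\partial_s\Pi(\tau',0)\,d\tau'$. As $p-1>1$, we have $v(x_1,\tau)=e^{H(\tau)}x_1+o(x_1)$ uniformly in $\tau\le t$. For small $x_1$, the difference $d=v(x_1,\tau)-\Psi_\tau(x_1)$ vanishes at $\tau=0$ and satisfies
\[
d'=(H'+O(x_1))\,d-\lambda L_p(v)+\mathcal R(\tau,v).
\]
Solving this linear equation and using dominated convergence, we obtain
\[
v(x_1,t)=\Psi_t(x_1)-\Big(\lambda e^{H(t)}\int_0^te^{(p-2)H(\tau)}d\tau\Big)\,|x_1|^{p-2}x_1+o(|x_1|^{p-1}).
\]
The coefficient in brackets is positive. Since $p$ is not an even integer, $|x_1|^{p-2}x_1$ does not agree with any polynomial up to $o(|x_1|^{p-1})$.
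\end{proof}

\section{Some consequences}\label{sec.cons}

\subsection{Convergence of gradients}

\begin{proof}[Proof of Theorem \ref{thm.conv}]
In case (K2), all functions are restricted to the lattice before being integrated in $x$.

\step{1}{The Dirichlet problem.} Replace $L_p$ by a bounded nondecreasing odd truncation that agrees with it on $[-2/\ve,2/\ve]$. For continuous exterior data, the problem becomes an ordinary differential equation in $\LL^2(B_{3/4})$. Its vector field is bounded and continuous, and it is dissipative by \eqref{parts}. Such an equation has a unique solution \cite{Br}.

Testing the difference of two solutions with $(u-\tilde u-k)_+$ shows that their uniform distance is at most that of their data. In particular $|u_\ve|\le1$, so the truncation is inactive.

\step{2}{An $\LL^2$ estimate.} Let $\beta$ be admissible and $\delta=\ve^{1/3}$. Set $V=\psi_\delta*U$ and $g_z=\psi_\delta*L_p(z\cdot\nabla U)$. For $|x|<7/8$ and $-9/16\le t\le0$, estimate \eqref{adm} gives
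\[
|V-U|\le C\delta,\qquad|D_zV|\le C,\qquad|g_z-L_p(D_zV)|\le C\delta^{\beta\sigma}.
\]
Since $|D^2g_z|\le C\delta^{-2}$, we also have
\[
V_t=\frac12\int z\cdot\nabla g_z\,d\nu=-\frac12\int D_{-z}g_z\,d\nu+O(\delta).
\]
Let $\tilde u$ solve the Dirichlet problem with data $V$, so that $|\tilde u-u_\ve|\le C\delta$. Let $w=\tilde u-V$, extended by zero outside $B_{3/4}$. Summing by parts,
\[
\frac d{dt}\int w^2dx\le\iint\Big(C\delta^{\beta\sigma}|D_zw|-\big(L_p(D_zV+D_zw)-L_p(D_zV)\big)D_zw\Big)d\nu\,dx+C\delta .
\]
The integrand vanishes outside $B_{7/8}$, and it is at most $C\delta^{\beta\sigma}$ where $|D_zw|\le1$. Where $|D_zw|>1$ it is negative for small $\ve$, because there $|L_p(D_zV+D_zw)-L_p(D_zV)|\ge c$. Hence
\[
\sup_t\|u_\ve(t)-U(t)\|^2_{\LL^2(B_{3/4})}\le C\delta^{\beta\sigma}.
\]

\step{3}{Interpolation.} Fix $\alpha\in(0,\beta)$, and let $W_\ve=\phi_\ve*u_\ve$. By Theorem \ref{thm.main}, the function $W_\ve(t)-U(t)$ is bounded in $C^{1,\alpha}(B_{1/2})$ for $-1/4<t\le0$. By Step 2 and \eqref{main3}, its $\LL^2(B_{1/2})$ norm is bounded by a positive power of $\ve$. By interpolation, so is its $C^1(B_{1/2})$ norm. Now \eqref{main3} gives the stated estimate.

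Finally, suppose that \eqref{main2} holds with some exponent $\alpha\in(0,1]$. Then $W_\ve(t)$ is bounded in $C^{1,\alpha}(B_{1/2})$, independently of $\ve$ and $U$. Letting $\ve\to0$, we find that $\alpha$ is admissible.
\end{proof}

\subsection{The Cauchy problem}
For $p\ge2$, two bounded solutions of $u_t=\mathcal L_1u$ in the whole space satisfy
\begin{equation}\label{contr}
\|u(t)-\tilde u(t)\|_{\LL^\infty}\le K:=\|u(0)-\tilde u(0)\|_{\LL^\infty}.
\end{equation}
Indeed, $w=u-\tilde u$ satisfies $w_t(x)=\int b(x,z,t)(w(x+z)-w(x))\,d\nu$ with $b$ bounded and nonnegative. Hence $\partial_t(\pm w-K)_+\le C\|(\pm w-K)_+\|_{\LL^\infty}$, and Gronwall's lemma applies. The same argument gives the comparison principle. Existence, and conservation of mass for integrable data, follow by Picard iteration in $\LL^\infty$ and in $\LL^1\cap\LL^\infty$.

\begin{proof}[Proof of Theorem \ref{thm.cauchy}]
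Apply \eqref{scal} at $(x_0,t)$ with $r=R$ and $\mu=M/R$, so that $\mu^{2-p}r^2=t$. The rescaled function $\tilde u$ is a solution in $Q_1$ with horizon $1/R$, and $|\tilde u|\le1$. Since $x_0$ is arbitrary, Theorem \ref{thm.main} gives \eqref{cauchy}.

(a) We use the homogeneity argument of B\'enilan and Crandall \cite{BC}. Apply \eqref{contr} to $u$ and $\lambda^{1/(p-2)}u(x,\lambda t)$, and differentiate at $\lambda=1$. This gives $t|u_t|\le2M/(p-2)$. Thus $\tilde u(\cdot,0)$ is a time-independent solution of \eqref{E} with $|f|\le2/(p-2)$.

By Remark \ref{stat}, it is enough that time-independent solutions of \eqref{P} satisfy \eqref{adm} for some $\beta>1/(p-1)$. For $n=1$ they are affine. For $p$-harmonic functions this estimate is proved in \cite{ATU} when $n=2$, and in \cite{LL} when $2<p<2+\ve_n$ for some $\ve_n>0$.

(b) Suppose that \eqref{cauchy} holds with $\alpha>1/(p-1)$. Take $u_0=\chi_{B_L}$ and $M=1$, so that $0\le u\le1$. Put $S(t)=\|u(t)\|_{\LL^\infty}$ and $\delta(t)=t^{-(1+\alpha)/p}$, for $t\ge8^p$.

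Let $x$ be a point with $u(x,t)\ge S(t)-\delta$. Then $W(x,t)\ge S(t)-C\delta$, while $W\le S(t)$ everywhere. Taylor's formula on $B_1(x)$ gives $|\nabla W(x,t)|\le C\delta$. Hence $|u(x+z,t)-u(x,t)|\le C\delta$ for $|z|\le1$, and $u_t(x,t)\ge-C\delta^{p-1}$. Since $u_t$ is uniformly Lipschitz in time, it follows that $S'\ge-C\delta^{p-1}$ almost everywhere.

Now $\delta^{p-1}$ is integrable at infinity, because $(1+\alpha)(p-1)>p$. So there is $T$, independent of $L$, with $S(t)\ge S(T)-1/4$ for all $t\ge T$. The function $w=1-u$ satisfies $w_t(x)\le C\sup_{B_1(x)}w$. By iteration, $w(x,T)\le(CT)^j/j!$ for $|x|<L-j$. Thus $S(T)\ge3/4$ for large $L$, and then $S(t)\ge1/2$ for all $t\ge T$. By \eqref{cauchy}, $W(t)\ge1/4$ on a ball of radius $ct^{1/p}$ for large $t$. This contradicts the conservation of mass.
\end{proof}

\subsection{The Liouville theorem}

\begin{proof}[Proof of Theorem \ref{thm.liou}]
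Fix $\alpha\in(\gamma,\alpha_*)$. Apply \eqref{scal} at $(0,0)$ with $r=R\ge8$ and $\mu=HR^\gamma$. The growth assumption gives
\[
|\tilde u|\le KH^{-1}\Big(2+H^{\frac{2-p}{2-\gamma(p-2)}}\Big)^{1+\gamma}\qquad\text{in }Q_1 .
\]
Since $(2-p)(1+\gamma)<2-\gamma(p-2)$, this is at most $1$ for a large $H$ independent of $R$. By \eqref{main1} there are affine functions $\ell_R$ with
\[
|u(x,0)-\ell_R(x)|\le CHR^{\gamma-\alpha}(1+|x|)^{1+\alpha}\qquad\text{for }|x|<R .
\]
Letting $R\to\infty$, we see that $u(\cdot,0)$ is affine. After a shift in time, the same holds for every $u(\cdot,t)$. Hence $u_t=\mathcal L_1u=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} T. Adamowicz, J. G. Llorente, \emph{The Liouville theorem for discrete symmetric averaging operators}, arXiv:2204.12295.

\bibitem{AMRT} F. Andreu-Vaillo, J. M. Maz\'on, J. D. Rossi, J. J. Toledo-Melero, \emph{Nonlocal Diffusion Problems}, Math. Surveys Monogr. 165, Amer. Math. Soc., 2010.

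\bibitem{ATU} D. J. Ara\'ujo, E. V. Teixeira, J. M. Urbano, \emph{A proof of the $C^{p'}$-regularity conjecture in the plane}, Adv. Math. 316 (2017), 541--553.

\bibitem{ALPR} \'A. Arroyo, H. Luiro, M. Parviainen, E. Ruosteenoja, \emph{Asymptotic Lipschitz regularity for tug-of-war games with varying probabilities}, Potential Anal. 53 (2020), 565--589.

\bibitem{AvL} M. Avellaneda, F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{BC} P. B\'enilan, M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BPR} P. Blanc, M. Parviainen, J. D. Rossi, \emph{Asymptotic $C^{1,\gamma}$-regularity for value functions to uniformly elliptic dynamic programming principles}, arXiv:2206.09001.

\bibitem{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao, C. Scheven, \emph{Schauder estimates for parabolic $p$-Laplace systems}, arXiv:2507.15722.

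\bibitem{BDM} V. B\"ogelein, F. Duzaar, G. Mingione, \emph{The regularity of general parabolic systems with degenerate diffusion}, Mem. Amer. Math. Soc. 221 (2013).

\bibitem{BS} M. Bonforte, A. Salort, \emph{Sharp regularity estimates for $0$-order $p$-Laplacian evolution problems}, arXiv:2404.00479.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{Br} F. E. Browder, \emph{Non-linear equations of evolution}, Ann. of Math. 80 (1964), 485--523.

\bibitem{Ch} H. J. Choe, \emph{H\"older regularity for the gradient of solutions of certain singular parabolic systems}, Comm. Partial Differential Equations 16 (1991), 1709--1732.

\bibitem{dTL} F. del Teso, E. Lindgren, \emph{Finite difference schemes for the parabolic $p$-Laplace equation}, arXiv:2205.13656.

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

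\bibitem{DF} E. DiBenedetto, A. Friedman, \emph{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. 357 (1985), 1--22.

\bibitem{FPT} P. Felmer, D. dos Prazeres, E. Topp, \emph{Interior regularity results for zeroth order operators approaching the fractional Laplacian}, Israel J. Math. 228 (2018).

\bibitem{GJS} D. Giovagnoli, D. Jesus, L. Silvestre, \emph{H\"older gradient estimates for fractional $p$-caloric functions}, arXiv:2609.20097.

\bibitem{Han} J. Han, \emph{Local Lipschitz regularity for functions satisfying a time-dependent dynamic programming principle}, arXiv:1812.00646.

\bibitem{IS} C. Imbert, L. Silvestre, \emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. 233 (2013), 196--206.

\bibitem{KSS} M. Kim, L. Schleef, R. W. Schwab, \emph{Partial H\"older regularity for fully nonlinear nonlocal parabolic equations with integrable kernels}, arXiv:2601.15096.

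\bibitem{KM12} T. Kuusi, G. Mingione, \emph{New perturbation methods for nonlinear parabolic problems}, J. Math. Pures Appl. 98 (2012), 390--427.

\bibitem{KM13} T. Kuusi, G. Mingione, \emph{Gradient regularity for nonlinear parabolic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 755--822.

\bibitem{LL} S.-C. Lee, T. Lee, \emph{The $C^{p'}$-regularity conjecture near $p=2$}, arXiv:2609.09966.

\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun, K. Zhang, \emph{Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity}, preprint, 2025.

\bibitem{WFT} A. Weihs, J. Fadili, M. Thorpe, \emph{Discrete-to-continuum rates of convergence for $p$-Laplacian regularization}, arXiv:2310.12691.

\end{thebibliography}

\end{document}
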